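\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On nonexpansive retracts of Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\ne2$. We determine the fixed point sets of all
nonexpansive maps on $H_p(\bbT)$, with no assumption of linearity. Such a
set is either a convex subset of a complex line, or an affine subspace
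isometric to $H_p$ or to the space of $H_p$ functions with real
coefficients. In particular, every bounded or finite dimensional
nonexpansive retract of $H_p$ lies in a complex line. The range of $p$ is
optimal. We also determine the ranges of the real-linear contractive
projections on $H_p$, and this part includes $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

A map between subsets of a Banach space is \emph{nonexpansive} if it is
$1$-Lipschitz. The range of an idempotent nonexpansive map of the whole
space is a \emph{nonexpansive retract}. These sets are the metric
counterpart of $1$-complemented subspaces. In uniformly smooth spaces they
are exactly the nonempty fixed point sets of nonexpansive maps
\cite{Br,Re}, and they are closely related to the optimal sets of
\cite{BM,DE}. Usually they are far more numerous than $1$-complemented
subspaces. Every nonempty closed convex subset of a Hilbert space is a
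nonexpansive retract, and so is the set $\{f:|f|\le1\}$ in $L_p$.

For the Hardy spaces $H_p=H_p(\bbT)$ the complex-linear theory is complete.
Lancien, Randrianantoanina and Ricard \cite[Theorem 3.1]{LRR}, confirming a
conjecture of Wojtaszczyk, showed that for $1\le p<\infty$, $p\ne2$, a
complex-linear contractive projection of finite rank on $H_p$ has rank at
most one. Fu, Guo and Li then found the projections of infinite rank.

\begin{theorem}\label{FGL}\cite[Theorem 1.2 and Proposition 4.2]{FGL}
Let $1\le p<\infty$, $p\ne2$. The ranges of the complex-linear contractive
projections on $H_p$ of rank greater than one are exactly the spaces
$$H_{\eta,\varphi}=\{\varphi\cdot(f\circ\eta):f\in H_p\},$$
where $\eta$ is inner, $\eta(0)=0$, $\|\varphi\|_p=1$, and the inner-outer
factorization $\varphi=\xi F$ satisfies $\xi F^{p/2}\in H_2\ominus\eta H_2$.
The map $f\mapsto\varphi\cdot(f\circ\eta)$ is an isometry.
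\end{theorem}

See \cite{BOS,FGL2} for related results in several variables and for $p<1$.

Here we remove the hypothesis of linearity from both theorems. We prove
that for $1<p<\infty$, $p\ne2$, a nonexpansive retract of $H_p$ which does
not lie in a complex line is an infinite dimensional real affine subspace,
and we list the subspaces which occur. The result is local, in that it
applies to nonexpansive maps defined on any open convex set. One
consequence is that a nonexpansive map of $H_p$ which fixes the three
functions $0$, $1$ and $i+z$ is the identity.

The proof begins with real-linear projections. These are not covered by
\cite{LRR,FGL}, where complex scalars are used to separate a function from
its conjugate. We then treat convex cones, and finally arbitrary fixed
point sets. Theorem~\ref{FGL} is needed only for the explicit list of
subspaces. Section~4 shows that the nonlinear theorem fails for
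$p=1,2,\infty$.

\section{Preliminaries}

From now on the words linear, affine, subspace, span, dimension and
$1$-complemented refer to \emph{real} scalars, unless we say otherwise. A
\emph{complex line} is a set $f+\bbC g$ with $g\ne0$. We write $m$ for
normalized Lebesgue measure on $\bbT$, $\bbD$ for the open disc,
$H_{r,0}=\{f\in H_r:f(0)=0\}$, and
$$f^*(z)=\overline{f(\bar z)},\qquad H_p^{\bbR}=\{f\in H_p:f^*=f\}.$$

A nonzero function in $H_r$ is nonzero a.e.\ on $\bbT$. Hence a nonconstant
quotient of two such functions takes each value only on a null set. For
$1\le p<\infty$ the annihilator of $H_p$ under the pairing $\int fg\,dm$ is
$H_{p',0}$, where $1/p+1/p'=1$. A function in $H_1$ which is real on $\bbT$
is constant, and so is a function in $H_{1/2}$ which is nonnegative on
$\bbT$ \cite{NN}.

As in \cite{LRR} we put $\xi^N=|\xi|^{p-2}\bar\xi$ for $\xi\in\bbC$, with
$0^N=0$. Let $P$ be a linear contractive projection on $H_p$,
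$1\le p<\infty$, with range $Y$ and kernel $K$. For $y\in Y$ and $k\in K$
the function $t\mapsto\|y+tk\|_p^p$ is minimal at $0$, and so
\begin{equation}\label{orth}
\Re\int y^Nk\,dm=0\qquad(y\in Y).
\end{equation}
Conversely \eqref{orth} implies $k\in K$, as one sees by taking $y=Pk$.

We shall use the following three known theorems. The first is the existence
of the sunny nonexpansive retraction, due to Bruck and Reich.

\begin{theorem}\label{sunny}\cite{Br,Re}
Let $1<p<\infty$, let $B\subset H_p$ be closed and convex, and let
$C\ne\emptyset$ be the fixed point set of a nonexpansive map $B\to B$. There
is a nonexpansive retraction $R$ of $B$ onto $C$ such that
\begin{equation}\label{var}
\Re\int(f-Rf)(x-Rf)^N\,dm\le0\qquad(f\in B,\ x\in C).
\end{equation}
\end{theorem}

\begin{theorem}\label{diff}\cite[Chapter 6]{BL}
A Lipschitz map from a separable Banach space into a reflexive space is
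G\^ateaux differentiable almost everywhere with respect to every
nondegenerate Gaussian measure.
\end{theorem}

\begin{theorem}\label{forelli}\cite[Theorem 2]{F}
For $1\le p<\infty$, $p\ne2$, the complex-linear isometries of $H_p$ onto
itself are the maps $f\mapsto b(\phi')^{1/p}f\circ\phi$, where $|b|=1$ and
$\phi$ is a conformal automorphism of $\bbD$.
\end{theorem}

For a convex set $C$ and $c\in C$, we denote the tangent cone at $c$ and
the largest subspace contained in it by
$$\Gamma_c=\overline{\bigcup_{n\ge1}n(C-c)},\qquad
L_c=\Gamma_c\cap(-\Gamma_c).$$
The next lemma is of a standard kind (compare \cite{Br,DE}).

\begin{lem}\label{tangent}
Let $1<p<\infty$, let $U\subset H_p$ be open and convex, and let $C$ be the
fixed point set of a nonexpansive map $U\to H_p$. Then $C$ is convex and
closed in $U$. For $c\in C$, the cone $\Gamma_c$ is a nonexpansive retract
of $H_p$, and $L_c$ is $1$-complemented.
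\end{lem}

\begin{proof}
Convexity of $C$ follows from the strict convexity of $H_p$. A closed ball
$B\subset U$ centred at $c$ is invariant under the map, so there is a
nonexpansive retraction $R$ of $B$ onto $C\cap B$. Let $R_0f$ be the weak
limit of $n(R(c+f/n)-c)$ along a fixed free ultrafilter. Then $R_0$ is
nonexpansive, takes values in $\Gamma_c$, and fixes every point of every
set $n(C-c)$. Thus it is a retraction onto $\Gamma_c$.

By strict convexity, $L_c$ is the fixed point set of
$f\mapsto\frac12(R_0f-R_0(-f))$. Let $Q$ be the retraction onto $L_c$ given
by Theorem~\ref{sunny}. By \eqref{var}, $f-Qf$ lies in the subspace
$\{k:\Re\int l^Nk\,dm=0\text{ for all }l\in L_c\}$. This subspace meets
$L_c$ only in $0$, so $Q$ is linear.
\end{proof}

\begin{lem}\label{pointwise}
Let $\cU$ be a finite dimensional space of continuous real functions on
$\bbR^n$. Let $\Phi(\zeta,t)$ be real, integrable in $\zeta\in\bbT$ and
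continuous in $t\in\bbR^n$. If $t\mapsto\int v\,\Phi(\cdot,t)\,dm$ belongs
to $\cU$ for every real trigonometric polynomial $v$, then
$\Phi(\zeta,\cdot)\in\cU$ for a.e.\ $\zeta$.
\end{lem}

\begin{proof}
For a.e.\ $\zeta$, the Fej\'er means of $\Phi(\cdot,t)$ at $\zeta$ converge
to $\Phi(\zeta,t)$ for all $t\in\mathbb Q^n$. As functions of $t$ they
belong to $\cU$, and $\cU|_{\mathbb Q^n}$ is closed under pointwise limits.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$, and let $U\subset H_p$ be open and convex. A
nonempty set $C$ is the fixed point set of a nonexpansive map $U\to H_p$ if
and only if $C=U\cap C_0$, where $C_0$ is either
\begin{itemize}
\item[(i)] a closed convex subset of a complex line, or
\item[(ii)] a translate of $V(H_p)$ or of $V(H_p^{\bbR})$, where $V$ is a
complex-linear isometry of $H_p$ onto one of the spaces $H_{\eta,\varphi}$.
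\end{itemize}
The nonempty sets in {\rm(i)} and {\rm(ii)} are exactly the nonexpansive
retracts of $H_p$.
\end{theorem}

\begin{theorem}\label{linear}
Let $1\le p<\infty$, $p\ne2$. A real subspace of $H_p$ is the range of a
real-linear contractive projection if and only if it lies in a complex
line, or equals $V(H_p)$ or $V(H_p^{\bbR})$ with $V$ as in
Theorem~\ref{main}.
\end{theorem}

\begin{cor}\label{cor}
Let $1<p<\infty$, $p\ne2$.
\begin{itemize}
\item[(a)] Every bounded or finite dimensional nonexpansive retract of $H_p$
lies in a complex line.
\item[(b)] A nonexpansive map $H_p\to H_p$ which fixes $0$, $1$ and $i+z$ is
the identity.
\end{itemize}
\end{cor}

\subsection*{Real-linear projections}

Let $1\le p<\infty$, $p\ne2$, and let $P$ be a linear contractive projection
on $H_p$ with range $Y$ and kernel $K$. Our first aim is to show that, for
$F\in H_\infty$, the quotient $P(Fy)/y$ does not depend on $y\in Y$.

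For $f\in H_p$ define a real function on $\bbT^2$ by
$\iota f(\zeta,\omega)=\Re(\omega f(\zeta))$. The map $\iota$ is a multiple
of an isometry into $L_p(\bbT^2)$, and $\iota f\ne0$ a.e.\ if $f\ne0$. As
in \eqref{orth}, we obtain
\begin{equation}\label{orth2}
\int_{\bbT^2}(\iota y)^N\iota k=0\qquad(y\in Y,\ k\in K).
\end{equation}
We also have the identity
\begin{equation}\label{product}
2\,\iota f\,\iota y=\Re(\omega^2fy)+\Re(f\bar y).
\end{equation}

\begin{lem}\label{estimate}
Let $y_1,y_2,y_3\in Y$ and $z\in\bbD$, with $y_1(z)\ne0$, and put
$\rho=\sum_j|\iota y_j|$. There is a constant $c$ such that for all
$f_1,f_2,f_3\in H_p$ the functions
$$G=\sum_jy_jPf_j,\qquad S=\sum_j\iota f_j\,\iota y_j$$
satisfy $|G(z)|\le c\,\|S/\rho\|_{L_p(\bbT^2)}$.
\end{lem}

\begin{proof}
Put $S_0=\sum_j\iota(Pf_j)\,\iota y_j$ and $k_j=f_j-Pf_j\in K$, so that
$S-S_0=\sum_j\iota k_j\,\iota y_j$. Note that $S/\rho$ and $S_0/\rho$ are in
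$L_p$.

\medskip\noindent
(a) \emph{Suppose that $p$ is not an even integer.}
We use the Fourier argument behind the Rudin--Plotkin theorem \cite{Ru},
which was applied to projections in \cite[Section 3]{FGL}. Fix $k\in K$ and
let $\mu$ be the measure with density $(\iota y_1)^N\iota k$. For $x\in Y$
put $u=\iota x/\iota y_1$. Then $(1+|u|)^{p-1}\in L_1(|\mu|)$, and
\eqref{orth2} gives $\int(u-t)^N\,d\mu=0$ for all $t\in\bbR$.

Away from the origin, the Fourier transform of $t\mapsto t^N$ is a nonzero
multiple of $\sin(\pi p/2)|\xi|^{-p}\sgn\xi$, so it does not vanish. Hence
each $\psi$ with $\hat\psi\in C_c^\infty(\bbR\setminus\{0\})$ is the
convolution of $t^N$ with a Schwartz function, and $\int\psi(u)\,d\mu=0$ by
Fubini's theorem. It follows that $\int e^{iu}\,d\mu=0$. The ratios $u$ form
a vector space. So the image of $\mu$ under any finite family of them has
zero Fourier transform, and $\mu$ annihilates every integrable Borel
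function of finitely many ratios.

The function $(S_0/\rho)^N\iota y_j/\rho$ is the product of $(\iota y_1)^N$
and such a Borel function. Taking $k=k_j$ and summing over $j$, we get
$\int(S_0/\rho)^N(S-S_0)/\rho=0$. By H\"older's inequality
$\|S_0/\rho\|_p\le\|S/\rho\|_p$, and so
$\|S_0\|_{p/2}\le\|\rho\|_p\|S/\rho\|_p$. For fixed $\zeta$, $S_0$ is a
trigonometric polynomial of degree at most two in $\omega$, in which the
coefficient of $\omega^2$ is $G(\zeta)/4$. Thus
$\|G\|_{p/2}\le c_p\|S_0\|_{p/2}$. Evaluation at $z$ is bounded on
$H_{p/2}$, which gives the result.

\medskip\noindent
(b) \emph{Suppose that $p=2n$ with $n\ge2$.}
Polarizing \eqref{orth2}, in the manner of \cite{LRR}, we see that
$\iota K$ is orthogonal to all products of $p-1$ elements of $\iota Y$.
Therefore $\int(\iota y_1)^{p-4}S_0(S-S_0)=0$, and
$$\|(\iota y_1)^{n-2}S_0\|_2\le\|(\iota y_1)^{n-2}S\|_2
\le\|\rho\|_p^{n-1}\|S/\rho\|_p .$$
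The coefficient of $\omega^n$ in $(\iota y_1)^{n-2}S_0$ is
$2^{-n}y_1^{n-2}G$. It remains to evaluate this $H_2$ function at $z$.
\end{proof}

Ranges of dimension two need a separate argument.

\begin{lem}\label{plane}
If $Y$ has a basis consisting of two functions $f,g$, then $u=g/f$ is
constant or is real a.e.\ on $\bbT$.
\end{lem}

\begin{proof}
Suppose that $u$ is not constant and that $E=\{\Im u\ne0\}\subset\bbT$ has
positive measure. Then $u$ takes infinitely many values on each subset of
$E$ of positive measure. Write $y=sf+tg$ and $M(s,t)=\|y\|_p^p$, and denote
partial derivatives by subscripts. If $h\in H_p$ and $Ph=c_1f+c_2g$, then
by \eqref{orth}
\begin{equation}\label{jac}
p\Re\int hy^N\,dm=c_1M_s+c_2M_t .
\end{equation}

\medskip\noindent
(a) \emph{Suppose that $p\ne4,6$.}
For $F\in H_\infty$, apply \eqref{jac} to $Ff$ and $Fg$. It shows that
$\int\Re F\,|y|^p\,dm$ is a combination of $sM_s,sM_t,tM_s,tM_t$. Put $t=1$.
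By Lemma~\ref{pointwise} there is a space $\cU$ of dimension at most $4$
which contains the function
$$s\mapsto\big((s+u(\zeta))(s+\overline{u(\zeta)})\big)^{p/2}$$
for a.e.\ $\zeta\in E$. If $p/2$ is not an integer, this function has branch
points exactly at $-u(\zeta)$ and $-\overline{u(\zeta)}$. Functions with
disjoint pairs of branch points are linearly independent, and we have a
contradiction. If $p/2$ is an integer, then $p/2\ge4$ and $\cU$ consists of
polynomials. A nonzero element of $\cU$ vanishes to order at least $4$ at
$-u(\zeta)$, so $-u(\zeta)$ is a zero of the Wronskian of a basis of $\cU$.
This Wronskian has only finitely many zeros, again a contradiction.

\medskip\noindent
(b) \emph{Suppose that $p=6$.}
Now $y^N=y^2\bar y^3$, and for $F\in H_\infty$
$$\partial_t\Re\int Ffy^N\,dm-\partial_s\Re\int Fgy^N\,dm
=-6\int\Im F\,\Im(f\bar g)\,|y|^4\,dm .$$
Let $\cU=\Span\{M_{ss},M_{st},M_{tt}\}$ and $q_\zeta=|s+tu(\zeta)|^2$. By
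\eqref{jac} and Lemma~\ref{pointwise}, $q_\zeta^2\in\cU$ for a.e.\
$\zeta\in E$. So $\cU$ contains the squares of infinitely many pairwise
nonproportional positive definite quadratic forms.

The binary quartic forms make up a space of dimension $5$, which is spanned
by squares. Hence the condition $q^2\in\cU$ confines $q$ to two distinct
conics in the projective plane of quadratic forms. Their intersection is
infinite, so by B\'ezout's theorem all but finitely many of its points lie
on a line. Take three nonproportional forms $q_\zeta$ on this line. Their
squares are independent, so they span $\cU$. After a linear change of
$(s,t)$ which diagonalizes two of these forms, we get
$\cU=\Span\{s^4,s^2t^2,t^4\}$.

Suppose that $s^jt^{6-j}$, $0<j<6$, occurs in $M$. Then $M_{st}\in\cU$ forces
$j$ to be odd, whereas $M_{ss},M_{tt}\in\cU$ force $j$ to be even. So $M$ is
a combination of $s^6$ and $t^6$. This is impossible, because for any basis
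$f,g$ we have $M_{tt}(1,0)\ge6\int|f|^4|g|^2\,dm>0$.

\medskip\noindent
(c) \emph{Suppose that $p=4$.}
Choose for $f,g$ an Auerbach basis of $Y$; its ratio $u$ is still
nonconstant. Then $M=s^4+2\beta s^2t^2+t^4$ for some real $\beta$. Put
$$h_1=f\bar g^2+2g\bar f\bar g-\beta f\bar f^2,\qquad
h_2=g\bar f^2+2f\bar f\bar g-\beta g\bar g^2 .$$
These are real combinations of the coefficients of the polynomial
$y^N=y\bar y^2$, so the functionals $h\mapsto\Re\int h_jh\,dm$ vanish on
$K$. They also vanish at $f$ and $g$, as we see by comparing coefficients in
$$\Re\int fy^N\,dm=s^3+\beta st^2,\qquad
\Re\int gy^N\,dm=\beta s^2t+t^3 .$$
Hence $h_1,h_2\in H_{4/3,0}$. The function $fh_1+gh_2\in H_{1,0}$ is real on
$\bbT$, so it is zero. Write $h_1=gh$ and $h_2=-fh$. Conjugating the
definitions of $h_1$ and $h_2$, we obtain
\begin{align*}
(g^2-\beta f^2)\bar f+(2fg-\bar h)\bar g&=0,\\
(2fg+\bar h)\bar f+(f^2-\beta g^2)\bar g&=0 .
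\end{align*}
The determinant of this system vanishes a.e., that is,
\begin{equation}\label{det}
\bar h^2=\beta(f^4+g^4)+(3-\beta^2)f^2g^2 .
\end{equation}
Multiplication by $h^2$ gives
$$|h|^4=\beta(fh_2)^2+\beta(gh_1)^2+(3-\beta^2)(fh_1)^2\in H_{1/2,0}.$$
A nonnegative function in $H_{1/2,0}$ is zero, so $h=0$. By \eqref{det}, the
values of $u$ are roots of a fixed nonzero polynomial. This contradicts the
fact that $u$ is not constant.
\end{proof}

\begin{prop}\label{division}
Suppose that $Y$ does not lie in a complex line. If $y_1,y_2\in Y$ and
$f_1,f_2\in H_p$ satisfy $y_1f_1+y_2f_2=0$, then $y_1Pf_1+y_2Pf_2=0$.
\end{prop}

\begin{proof}
We may assume that $y_1,y_2$ are independent. If $\dim Y\ge3$, choose
$y_3\in Y$ independent of them; otherwise put $y_3=0$. In the notation of
Lemma~\ref{estimate}, we show that $\sum_{j=1}^3y_jf_j=0$ implies $G=0$.

With indices modulo $3$, let $\delta_j=\Im(y_{j+1}\bar y_{j+2})$. Let
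$E\subset\bbT$ be the set where some $\delta_j$ is nonzero. If
$\sum y_jf_j=0$, then by \eqref{product} $S=\frac12\Re\sum f_j\bar y_j$
depends only on $\zeta$. Moreover $S=0$ a.e.\ off $E$, because the ratios
$y_j/y_1$ are real there. If $\dim Y=2$, then $E$ is null by
Lemma~\ref{plane}, and Lemma~\ref{estimate} gives $G=0$.

Let $\dim Y\ge3$. For each $\zeta\in E$ the analytic function
$\sum_j\delta_j(\zeta)y_j$ is nonzero. By Fubini's theorem, almost every
$z\in\bbD$ satisfies $y_1(z)\ne0$ and
\begin{equation}\label{generic}
\sum_jy_j(z)\delta_j(\zeta)\ne0\quad\text{for a.e. }\zeta\in E .
\end{equation}
Fix such a $z$. By Lemma~\ref{estimate} and the Hahn--Banach theorem,
applied to $\Re G(z)$ and $\Im G(z)$, there is a complex function
$\kappa\in L_{p'}(\bbT^2)$ such that $G(z)=\int\kappa S/\rho$ for all
$f_1,f_2,f_3$. For $\zeta\in E$ the function $\rho(\zeta,\cdot)$ is bounded
away from zero. So $\psi(\zeta)=\int(\kappa/\rho)(\zeta,\omega)\,dm(\omega)$
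is defined a.e.\ on $E$, and
\begin{equation}\label{rep}
G(z)=\int_ES\psi\,dm\qquad\text{whenever }\sum_jy_jf_j=0 ,
\end{equation}
the integral being absolutely convergent.

For $F\in H_\infty$, take $f_j=0$, $f_{j+1}=Fy_{j+2}$ and
$f_{j+2}=-Fy_{j+1}$. Then $S=\delta_j\Im F$, and $G$ is the function
$$G_j=y_{j+1}P(Fy_{j+2})-y_{j+2}P(Fy_{j+1}).$$
The choice $F=i$ shows that $\delta_j\psi\in L_1(E)$. Since
$\sum_jy_jG_j=0$ identically, \eqref{rep} yields
$$\int_E\Im F\,\psi\sum_jy_j(z)\delta_j\,dm=0\qquad(F\in H_\infty).$$
Here $\Im F$ can be any real trigonometric polynomial. By \eqref{generic},
$\psi=0$ a.e.\ on $E$. So whenever $\sum y_jf_j=0$, we have $G(z)=0$ for
almost every $z$, and hence $G=0$.
\end{proof}

Consider the closed real unital algebra
$$\cA=\{a\in H_\infty:aY\subset Y\}.$$
The span of the functions $\Re(b\bar a)$, $a,b\in\cA$, is also an algebra.
Let $\Sigma$ be the $\sigma$-algebra on $\bbT$ generated by these functions
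and the null sets.

\begin{prop}\label{structure}
Suppose that $Y$ does not lie in a complex line.
\begin{itemize}
\item[(i)] There is a linear contraction $\Lambda:H_\infty\to\cA$ such that
$P(Fy)=\Lambda(F)y$ for all $y\in Y$.
\item[(ii)] If $w$ is bounded, real and $\Sigma$-measurable, then
$\int w\Re(y^Nk)\,dm=0$ for all $y\in Y$, $k\in K$.
\item[(iii)] Each such $w$ is the a.e.\ limit of a uniformly bounded
sequence $\Re a_n$, with $a_n\in\cA$.
\item[(iv)] If $x,y\in Y$, $y\ne0$, then $\Re(x/y)$ and $|\Im(x/y)|$ are
$\Sigma$-measurable.
\item[(v)] $\cA$ contains a nonconstant function, and $\dim Y=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{division}, $\Lambda F=P(Fy)/y$ does not depend on
$y\in Y\setminus\{0\}$. We use the familiar power trick, as in \cite{FGL}.
By iteration, $(\Lambda F)^ny$ lies in $Y$ and has norm at most
$\|F\|_\infty^n\|y\|_p$. Evaluating at points of $\bbD$ where $y\ne0$ and
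letting $n\to\infty$, we get $|\Lambda F|\le\|F\|_\infty$. This proves (i).

For $a\in\cA$ and $f\in H_p$, Proposition~\ref{division} applied to
$(ay)f=y(af)$ gives $P(af)=aPf$. Thus $\cA K\subset K$. Let $a,b\in\cA$ and
$t\in\bbR$. Apply \eqref{orth} to $e^{ta}y\in Y$ and
$be^{-(p/2-1)ta}k\in K$. The result is
$\Re\int y^Nk\,b\,e^{tp\bar a/2}\,dm=0$, and differentiation at $0$ gives
$\Re\int y^Nk\,b\bar a\,dm=0$. Exchanging $a$ and $b$ and adding, we obtain
(ii) for $w=\Re(b\bar a)$. The monotone class theorem gives (ii) in general.

For $y\ne0$ let $E_y$ be the conditional expectation onto $\Sigma$ for the
measure $|y|^pm$. With $k=(F-\Lambda F)y$, (ii) says that
\begin{equation}\label{expect}
E_y(\Re F)=\Re\Lambda F\qquad(F\in H_\infty).
\end{equation}
Let $\Re F$ run through the Fej\'er means of $w$ and pass to a subsequence.
This gives (iii).

By \eqref{expect} and bounded approximation, the operator $E_y$ on
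$L_\infty$ does not depend on $y$. Let $u=x/y$, where $x\ne0$. For bounded
$v$,
\begin{align*}
\int v|u|^p|y|^p\,dm&=\int E_x(v)|x|^p\,dm\\
&=\int E_y(v)|u|^p|y|^p\,dm=\int v\,E_y(|u|^p)|y|^p\,dm .
\end{align*}
So $|u|$ is $\Sigma$-measurable. The same holds for $|1+u|$, and (iv)
follows.

If $\cA$ consisted of constants, $\Sigma$ would be trivial. By (iv) each
ratio $x/y$ would take at most two values, and so would be constant. This is
excluded by hypothesis. Finally, if $a\in\cA$ is nonconstant, the functions
$a^ny$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
A complex line through $0$ is Euclidean and $1$-complemented, so its
subspaces are $1$-complemented. The map $f\mapsto\frac12(f+f^*)$ is a
contractive projection onto $H_p^\bbR$. Together with Theorem~\ref{FGL},
this shows that all the listed spaces are $1$-complemented.

Conversely, suppose that $Y$ does not lie in a complex line. We have
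$|\cos\theta+\Lambda(i)\sin\theta|\le1$ on $\bbD$ for all $\theta$, so
$\Re\Lambda(i)=0$. Thus $\Lambda(i)=i\lambda$ for a real constant $\lambda$.
If $\lambda\ne0$, then $iY=Y$. Since \eqref{orth} characterizes $K$, also
$iK=K$. Then $P$ is complex-linear and Theorem~\ref{FGL} applies.

Let $\lambda=0$, that is, $iY\subset K$. Then $Qf=Pf-iP(if)$ is a
complex-linear projection onto $Z=Y\oplus iY$, with kernel $K\cap iK$. We
claim that $Q$ is contractive and that $\sigma(y+ix)=y-ix$ $(x,y\in Y)$ is
an isometry of $Z$.

Fix $x,y\in Y$ with $y\ne0$. Put $u=x/y$, $\eps=\sgn\Im u$ and
$\mu=|y|^pm$. Let $w$ be bounded, real and $\Sigma$-measurable, and let
$k\in K$. Proposition~\ref{structure}(ii) gives $\int w\Re(k/y)\,d\mu=0$.
Suppose for the moment that $w$ is supported on
$\{|\Im u|\ge1/n,\ |u|\le n\}$. Applying (ii) to $x$ and the weight
$w|u|^{2-p}$, we get $\int w\Re(\bar uk/y)\,d\mu=0$. By (iv) we may subtract
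the term with $\Re u$ and divide the weight by $|\Im u|$. This gives
$\int w\eps\Im(k/y)\,d\mu=0$, and letting $n\to\infty$ removes the
restriction on the support. Take first $k=iy$, and then $k$ and $ik$ with
$k\in K\cap iK$. We obtain
\begin{equation}\label{three}
\int w\eps\,d\mu=0,\qquad
\int w\frac ky\,d\mu=\int w\eps\frac ky\,d\mu=0\quad(k\in K\cap iK).
\end{equation}

By (iv), any Borel function $\Phi(u)$ can be written $w_1+\eps w_2$, where
$$w_1=\tfrac12(\Phi(u)+\Phi(\bar u)),\qquad
w_2=\tfrac\eps2(\Phi(u)-\Phi(\bar u))$$
are $\Sigma$-measurable. For $\Phi(u)=|1+iu|^p$, \eqref{three} and truncation
give $\int\Phi(u)\,d\mu=\int\Phi(\bar u)\,d\mu$, that is,
$\|y+ix\|_p=\|y-ix\|_p$. For $\Phi(u)=(1+iu)^N$ they give
$\int(y+ix)^Nk\,dm=0$ for $k\in K\cap iK$; here we use that
$(1+|u|)^{p-1}k/y\in L_1(\mu)$. By H\"older's inequality
$\|y+ix\|_p\le\|y+ix+k\|_p$. The case $y=0$ follows by continuity, and the
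claim is proved.

By Theorem~\ref{FGL}, $Z=H_{\eta,\varphi}$ for some $\eta,\varphi$, and there
is a complex-linear isometry $V$ of $H_p$ onto $Z$. The map
$\sigma_0=V^{-1}\sigma V$ is a conjugate-linear isometric involution of
$H_p$. By Theorem~\ref{forelli},
$\sigma_0f=b(\phi')^{1/p}f^*\circ\phi$. Applying $\sigma_0^2$ to $1$ and $z$
shows that the anticonformal automorphism $\tau=\bar\phi$ is an involution.
It fixes the hyperbolic midpoint of $0$ and $\tau(0)$, and so it is
conformally conjugate to $z\mapsto\bar z$. After composing $V$ with an
isometry from Theorem~\ref{forelli}, we may therefore assume that
$\sigma_0f=bf^*$. After multiplying $V$ by a square root of $b$, we may
assume that $b=1$. Since $Y$ is the fixed space of $\sigma$, we conclude
that $Y=V(H_p^\bbR)$.
\end{proof}

\subsection*{Nonlinear maps}

From now on $1<p<\infty$, $p\ne2$.

\begin{prop}\label{cone}
Let $\Gamma$ be a nonexpansive retract of $H_p$. Suppose that
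$\Gamma+Y=\Gamma$ for some $1$-complemented subspace $Y$ which does not lie
in a complex line. Then $\Gamma$ is an affine subspace.
\end{prop}

\begin{proof}
Let $R:H_p\to\Gamma$ be the retraction of Theorem~\ref{sunny}, and let
$\cA$ and $\Sigma$ be associated with $Y$. We show that $R$ is affine. Fix
$y\in Y\setminus\{0\}$. Let $\|\cdot\|_*$ be the norm of $L_p(m)$ if $p<2$,
and the norm of $L_2(|y|^{p-2}m)$ if $p>2$. In both cases it is continuous
on $L_p$. The first step is the estimate
\begin{equation}\label{local}
\|1_A(Rf-Rg)\|_*\le c_p\|1_A(f-g)\|_*\qquad(f,g\in H_p,\ A\in\Sigma).
\end{equation}

Put $e=f-g$ and $d=Rf-Rg$, and let $l\in Y$. Apply \eqref{var} to $f$ with
$x=Rg-l$, and to $g$ with $x=Rf+l$. Together these give the first of the
relations
\begin{equation}\label{mono}
\Re\int(e-d)(d+l)^N\,dm\ge0,\qquad\Re\int(e-d)l^N\,dm=0 .
\end{equation}
The second follows on replacing $l$ by $tl$ and letting $t\to\pm\infty$.

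\medskip\noindent
(a) \emph{Suppose that $p<2$.}
By Proposition~\ref{structure}(iii) there are $a_n\in\cA$ with
$\Re a_n\to-1$ a.e.\ on $A$ and $\Re a_n\to1$ a.e.\ off $A$. Put
$l_n=e^{na_n}y\in Y$. The functions $(d+l_n)^N-l_n^N$ are dominated by a
constant multiple of $|d|^{p-1}$, and they tend a.e.\ to $1_Ad^N$. So
\eqref{mono} gives $\Re\int_A(e-d)d^N\,dm\ge0$. H\"older's inequality yields
\eqref{local} with $c_p=1$.

\medskip\noindent
(b) \emph{Suppose that $p>2$.}
By \eqref{mono}, $\Re\int(e-d)(l+td)^N\,dm$ is nonnegative for $t>0$ and
vanishes at $t=0$. For $l\ne0$, differentiation gives $B_l(e-d,d)\ge0$,
where
$$B_l(h,h')=\int|l|^{p-2}\Big(\Re(h\bar h')
+(p-2)\frac{\Re(h\bar l)\Re(h'\bar l)}{|l|^2}\Big)dm .$$
This is a real inner product, so $B_l(d,d)\le B_l(e,e)$. Hence
$$\int|l|^{p-2}|d|^2\,dm\le(p-1)\int|l|^{p-2}|e|^2\,dm .$$
Take $l=e^{a_n}y$, where $\Re a_n\to-t(1-1_A)$ boundedly a.e. Letting
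$n\to\infty$ and then $t\to\infty$, we get \eqref{local} with
$c_p=\sqrt{p-1}$.

\medskip
Let $\gamma$ be a nondegenerate Gaussian measure on $H_p$, and put
$R_\delta f=\int R(f+\delta g)\,d\gamma(g)$ for $\delta>0$. Then $R_\delta$
is nonexpansive, satisfies \eqref{local}, and tends to $R$ as $\delta\to0$.
By Theorem~\ref{diff} and dominated convergence it is G\^ateaux
differentiable everywhere. Let $D$ be its derivative at some point, so that
$\|1_ADh\|_*\le c_p\|1_Ah\|_*$ for $A\in\Sigma$.

Suppose that $h_0,h_1,h_2\in H_p$ and $h_0=w_1h_1+w_2h_2$, where the $w_j$
are bounded, real and $\Sigma$-measurable. We claim that
\begin{equation}\label{module}
Dh_0=w_1Dh_1+w_2Dh_2 .
\end{equation}
Partition $\bbT$ into finitely many sets $A\in\Sigma$, on each of which the
$w_j$ are within $\eps$ of real constants $t_j$. We have
$$Dh_0-\sum w_jDh_j=D\Big(h_0-\sum t_jh_j\Big)+\sum(t_j-w_j)Dh_j ,$$
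and the restriction of this function to $A$ has $\|\cdot\|_*$-norm at most
$2c_p\eps\sum\|1_Ah_j\|_*$. Raise this to the power $\min(p,2)$, sum over the
partition, and let $\eps\to0$. This proves \eqref{module}.

Fix a nonconstant $a\in\cA$. For $h\in H_p$ put
$v_n=D(a^{n+1}h)-aD(a^nh)\in H_p$. Since
$$a^{n+2}h=(2\Re a)\,a^{n+1}h-|a|^2a^nh\quad\text{on }\bbT,$$
\eqref{module} gives $v_{n+1}=\bar av_n$. Thus $a^j\bar a^nv_0\in H_p$ for all
$j,n\ge0$. By the Stone--Weierstrass theorem, $\Phi(a)v_0\in H_p$ for every
continuous $\Phi:\bbC\to\bbC$. Choose $\Phi$ so that $\Phi(a)$ vanishes on a
set of positive measure, but not almost everywhere. Then $\Phi(a)v_0=0$, so
$v_0$ vanishes on a set of positive measure, and $v_0=0$. We have shown that
$$D(ah)=aDh\qquad(h\in H_p).$$

Now fix $f,h\in H_p$, and let $z\in\bbD$ satisfy $a(z)\notin\bbR$. The
Lipschitz function
$$s+ta(z)\longmapsto R_\delta(f+sh+tah)(z)\qquad(s,t\in\bbR)$$
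on $\bbC$ satisfies the Cauchy--Riemann equations, by what we have just
proved. So it is entire, and by Liouville's theorem it is affine. The points
$z$ in question form a nonempty open set, so $s\mapsto R_\delta(f+sh)$ is
affine. Hence $R_\delta$ is affine, and so is $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A complex line is a nonexpansive retract isometric to the Euclidean plane,
so its nonempty closed convex subsets are nonexpansive retracts. The sets in
(ii) are nonexpansive retracts by Theorem~\ref{linear}. If a retraction onto
$C_0$ is restricted to $U$, its fixed point set is $U\cap C_0$.

Conversely, let $C$ be the fixed point set of a nonexpansive map
$U\to H_p$. It is convex and closed in $U$. If it lies in a complex line, we
take $C_0=\overline C$. Assume that it does not, and let $Z$ be the closed
span of $C-C$. If $Z$ were finite dimensional, then $L_c=Z$ at a relative
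interior point $c$ of $C$. This would contradict Lemma~\ref{tangent} and
Proposition~\ref{structure}(v). So $\dim Z=\infty$.

We have $\Gamma_c+L_c=\Gamma_c$ and $C-c\subset\Gamma_c\subset Z$ for each
$c\in C$. Thus Lemma~\ref{tangent} and Proposition~\ref{cone} give the
alternative
\begin{equation}\label{alt}
\Gamma_c=Z\qquad\text{or}\qquad\dim L_c\le2 .
\end{equation}

\medskip\noindent
\emph{Claim. If $\Gamma_c=Z$ and $h\in Z$, then $c+th\in C$ for some $t>0$.}

\smallskip
We may assume that $c=0$. Suppose that $h\notin nC$ for all $n$. Let
$B\subset U$ be a closed ball centred at $0$, and let $R:B\to C\cap B$ be the
retraction of Theorem~\ref{sunny}. Each $f\in\bigcup_jjC$ satisfies
$nR(f/n)=f$ for large $n$. Since $\Gamma_0=Z$, it follows that $nR(f/n)\to f$
for every $f\in Z$.

Choose independent unit vectors $e_1,e_2,e_3\in Z$. For $s\in[-1,1]^3$ and
large $n$, put
$$f_s=h+\sum_js_je_j,\qquad g_n(s)=nR(f_s/n).$$
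The partial derivatives $\partial_jg_n$ exist a.e.\ and have norm at most
one. Since $g_n(s)\to f_s$ boundedly, the fundamental theorem of calculus
shows that the mean of $\partial_jg_n$ over the cube tends to $e_j$.
Applying the norming functional of $e_j$ and using uniform convexity, we
find that $\partial_jg_n\to e_j$ in measure. So for large $n$ the three
partial derivatives exist and are independent on more than half of the cube.

On the other hand, $f_s$ and $f_{-s}$ cannot both lie in $nC$, because their
midpoint is $h$. So $f_s\notin nC$ on at least half of the cube. Fix a large
$n$ and a point $s$ with both properties. Put $c'=R(f_s/n)$, which is an
interior point of $B$, and $v=f_s/n-c'\in Z\setminus\{0\}$. By \eqref{var},
$\Re\int vx^N\,dm\le0$ for all $x\in\Gamma_{c'}$. Hence
$v\notin\Gamma_{c'}$, and $\dim L_{c'}\le2$ by \eqref{alt}. But $R$ takes its
values in $C$, so the three independent two-sided derivatives
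$\partial_jg_n(s)$ belong to $L_{c'}$. This contradiction proves the claim.

\medskip
Translate so that $0\in C$. Let $W$ be a subspace spanned by finitely many
elements of $C$, with $\dim W\ge4$. The convex set $C\cap W$ has nonempty
interior in $W$ and is closed in $U\cap W$. Suppose that it is not all of
$U\cap W$. Then its boundary in $W$ meets $U$. Points with a unique
supporting hyperplane are dense in this boundary, so one such point $c$ lies
in $U$, and hence in $C$. The cone $\Gamma_c$ contains a half-space of $W$,
so $\dim L_c\ge3$, and $\Gamma_c=Z$ by \eqref{alt}. By the claim, $c$ is an
interior point of $C\cap W$ in $W$, which is absurd.

Therefore $C\cap W=U\cap W$ for all such $W$, and $C\supset U\cap\Span C$.
Since $U$ is open and $C$ is closed in $U$, we get $C=U\cap Z$. Finally,
$Z=L_0$ is $1$-complemented by Lemma~\ref{tangent}, and
Theorem~\ref{linear} shows that it has the form (ii). The last assertion of
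the theorem follows from the case $U=H_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) is immediate from Theorem~\ref{main}. In (b), the fixed point set
is a $1$-complemented subspace $Y$ containing $1$ and $i+z$. The proof of
Theorem~\ref{linear} shows that $iY=Y$ or $iY\subset K$. The second
possibility contradicts \eqref{orth} with $y=1$ and $k=i(i+z)$. So $Y$ is a
complex subspace containing $1$ and $z$. By
Proposition~\ref{structure}(iv), $\Re z$ and $\Im z$ are
$\Sigma$-measurable, so $\Sigma$ contains all measurable sets. By
\eqref{expect}, $F-\Lambda F$ is constant for each $F\in H_\infty$. Hence
$H_\infty\subset Y$, and $Y=H_p$.
\end{proof}

\section{Comments}

Theorem~\ref{main} fails for every other $p\in[1,\infty]$. For $p=2$ all
nonempty closed convex sets are nonexpansive retracts. For $p=1$, consider
the helix
$$\gamma_t(z)=tz+\frac12\int_0^t(e^{is}+e^{-is}z^2)\,ds\qquad(t\in\bbR).$$
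At $z=e^{i\theta}$ we have
$\gamma_t-\gamma_{t'}=z\int_{t'}^t(1+\cos(\theta-s))\,ds$, so
$\|\gamma_t-\gamma_{t'}\|_1=|t-t'|$. Hence $f\mapsto\gamma_{\Re f'(0)}$ is a
nonexpansive retraction of $H_1$ onto a nonconvex set whose span has
dimension three. For $p=\infty$, put $\gamma_t=t$ for $t\le0$ and
$\gamma_t=tz$ for $t\ge0$. This is again an isometric copy of $\bbR$. A
nonexpansive retraction onto it is $f\mapsto\gamma_{\ell(f)}$, where $\ell$
is a real functional of norm one with $\ell(1)=\ell(z)=1$.

\smallskip
The number three in Corollary~\ref{cor}(b) cannot be lowered, since any two
points lie on a complex line.

\smallskip
Theorem~\ref{linear} shows that for $1\le p<\infty$, $p\ne2$, the real Banach
space $H_p^\bbR$ has no $1$-complemented subspace of finite dimension
greater than one. It also shows that neither $H_p^\bbR$ nor $H_p$ has a
monotone Schauder basis over the reals. The statement for complex bases of
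$H_p$ is \cite[Corollary 3.2]{LRR}.

\smallskip
The nonlinear part of the proof uses the uniform convexity and uniform
smoothness of $H_p$. It leaves open whether every \emph{convex} nonexpansive
retract of $H_1$ is one of the sets listed in Theorem~\ref{main}.

\end{document}
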